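\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\kk}{\Bbbk}
\newcommand{\cl}{\mathcal L}
\newcommand{\cm}{\mathcal M}
\newcommand{\co}{\mathcal O}
\newcommand{\ci}{\mathcal I}
\newcommand{\HH}{{\rm H}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rmk*}{Remark}

\begin{document}

\title[A sharp criterion for Frobenius splitting]{A sharp criterion for Frobenius splitting of orbit closures in flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a connected reductive subgroup of a semisimple group $G$ in positive characteristic. He and Thomsen gave a sufficient condition for the $H$-saturations of Schubert varieties to be simultaneously Frobenius split. We weaken their dominance condition and remove their Donkin pair hypothesis. We then prove that the new condition is also necessary when $G$ is simply laced and the Borel subgroup is defined by a cocharacter of $H$, as it is for symmetric subgroups and for subgroups of maximal rank. Necessity fails in type $C_3$.
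\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $G$ be a simply connected semisimple group over an algebraically closed field $\kk$ of characteristic $p>0$. Let $H$ be a connected reductive subgroup, and let $B$ be a Borel subgroup of $G$ for which $B_H=H\cap B$ is a Borel subgroup of $H$. Each Schubert variety $X(w)\subset G/B$ sweeps out a closed subvariety
$$Y(w)=H\cdot X(w).$$
If $H$ is spherical, these are the $H$-orbit closures that lie above the closed orbit $HB/B$ in the weak order.

All Schubert varieties are compatible with one Frobenius splitting \cite{MR}, and they are globally $F$-regular \cite{LRT}. The $Y(w)$ can behave much worse; for instance, their intersections need not be reduced \cite{B1}. He and Thomsen \cite[Theorem 1.1, Corollary 7.2]{HT} found the following criterion. Let $J$ be a subset of the set $I$ of simple roots, and let $\rho_J$ be the sum of the corresponding fundamental weights. Suppose that $(G,H)$ is a Donkin pair or that $p$ is large, and that $H\cap P_J$ is smooth. If $2\rho_H-\rho_J$ is dominant for $H$, then $HP_J/B$ has an $\cl((p-1)\rho_J)$-splitting compatible with all $Y(w)$, $w\in W_J$. If this weight is also regular, then these $Y(w)$ are globally $F$-regular.

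\subsection{}
We ask exactly when such a compatible splitting exists. The answer involves a weight $\delta_J$ in place of $\rho_J$.

For $j\in J$, pull the $j$-th opposite Schubert divisor back to $H\times_{B_H}P_J/B$ and discard the components that come from $H/B_H$. For a simple root $\beta$ of $H$, let $d_j(\beta)$ be the degree of the remaining divisor on the Schubert curve of $\beta$ in the section $H/B_H$. Put
$$d(\beta)=\sum_{j\in J}d_j(\beta),\qquad \delta_J=\sum_\beta d(\beta)\,\omega_\beta ,$$
where the $\omega_\beta$ are the fundamental weights of $H$. Then $\rho_J-\delta_J$ is dominant for $H$, and $\delta_I$ is the restriction of $\rho$. The numbers $d(\beta)$ are easy to compute; see Lemma \ref{degree} and Section \ref{examples}.

Call $B$ \emph{regular} if some cocharacter of $H\cap T$, where $T\subset B$ is our maximal torus, is positive on all positive roots of $G$. This is automatic if $H$ has maximal rank, or if $p\ne2$ and $H$ is symmetric. Call $J$ \emph{admissible} if
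\begin{enumerate}
\item[(A1)] the group scheme $H\cap P_J$ is smooth;
\item[(A2)] $2\rho_H-\delta_J$ is dominant, that is, $d(\beta)\le2$ for all $\beta$;
\item[(A3)] in case $p=2$, $B$ is regular and $d_j(\beta)\le1$ for all $j$ and $\beta$.
\end{enumerate}

\begin{thm}\label{suff}
Let $J$ be admissible.
\begin{enumerate}
\item $HP_J/B$ has a Frobenius splitting compatible with all $Y(w)$, $w\in W_J$. For $J=I$ it is a splitting along an ample divisor.
\item Every $Y(w)$, $w\in W_J$, is strongly $F$-regular.
\item Suppose that each $\beta$ with $d(\beta)=2$ is a root of the Levi subgroup of $H\cap P_J$. Then every $Y(w)$, $w\in W_J$, is globally $F$-regular. This applies if $J=I$, if $H$ has maximal rank, or if $2\rho_H-\delta_J$ is regular.
\end{enumerate}
\end{thm}

Our main result is the converse.

\begin{thm}\label{main}
Suppose that $B$ is regular and that the Levi subgroup $L_J$ is simply laced. Then $HP_J/B$ has a Frobenius splitting compatible with all $Y(w)$, $w\in W_J$, if and only if $J$ is admissible.
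\end{thm}

\begin{cor}\label{full}
Suppose that $G$ is simply laced and $B$ is regular. For every $p$ the following are equivalent.
\begin{enumerate}
\item $2\rho_H-\rho$ is dominant for $H$.
\item $G/B$ has a Frobenius splitting compatible with all $Y(w)$, $w\in W$.
\item $G/B$ has such a splitting along an ample divisor, and all $Y(w)$ are globally $F$-regular.
\end{enumerate}
\end{cor}

The restriction to simply laced groups is needed: for $(Sp_6,Sp_2\times Sp_4)$ and a suitable $B$, statement (2) holds and (1) does not (\S\ref{typeC}). We leave two points open. We do not know the exact criterion when $B$ is not regular, nor whether the extra hypothesis in Theorem \ref{suff}(3) can be dropped.

\subsection{}
Non-existence of compatible splittings was known in examples: for $(SL_n,SO_n)$ by \cite{B1}, for the partial diagonals in a triple product \cite[\S8.4]{HT}, and for a symmetric variety related to type $D$ quivers \cite{KR}. Theorem \ref{main} rests on one general obstruction. If $d(\beta)\ge3$, then on a union of small $Y(w)$ a certain polynomial of degree $d(\beta)$ has a root of multiplicity at least $d(\beta)-1$. A splitting would extend this root to a regular function on an open subset of $HP_J/B$, and we show that any such extension has a pole.

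In the positive direction, Bao and Song \cite{BS} split $G/B$ compatibly with certain orbit closures of codimension one for quasi-split symmetric pairs. Multiplicity-free subvarieties of $G/B$ are normal and Cohen--Macaulay by Brion \cite{B2}. Larson \cite{L} has shown that they are $F$-rational but need not be Frobenius split. Our proof of Theorem \ref{suff} keeps the plan of \cite{HT}, which is to split a variety induced from $B_H$ to $H$ and push forward. It uses the residue method of \cite{MR} in place of good filtrations.

\subsection{}
Sections 2 and 3 fix notation and collect facts on Frobenius splitting. Section 4 studies $\delta_J$. Theorem \ref{suff} is proved in Section 5, and Theorem \ref{main} and Corollary \ref{full} in Section 6. Section 7 contains examples.

\section{Notation}

\subsection{}
Choose the maximal torus $T\subset B$ so that $T_H=H\cap T$ is a maximal torus of $H$. Let $U$ and $U^-$ be the unipotent radicals of $B$ and of the opposite Borel subgroup. We write $\alpha_i,\omega_i,s_i$ $(i\in I)$ for the simple roots, fundamental weights and simple reflections, and $u_\gamma:\mathbb G_a\to U_\gamma$ for the root subgroups. The subset $J$ determines $P_J\supset B$, its Levi subgroup $L_J\supset T$, and the Weyl group $W_J$ of $L_J$. Put $N=U\cap L_J$ and $N^-=U^-\cap L_J$.

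Sections of the line bundle $\cl(\mu)$ on $G/B$ are functions on $G$ with $f(gb)=\mu(b)f(g)$. Let $\xi_j$ be the section of $\cl(\omega_j)$ with $\xi_j(u^-tu)=\omega_j(t)$ on $U^-TU$, and put $\xi=\prod_{j\in J}\xi_j$.

\subsection{}
Let $I_H$ be the set of simple roots of $H$. We use $U_H^-$, $u_{\pm\beta}$ and $\cl_H(\mu)$ in the evident sense. Weights of $H$ are read in ${\rm Pic}(H/B_H)=\bigoplus\mathbb Z\omega_\beta$, and line bundles are linearized for a finite central cover of $H$. For dominant $\mu$ let $f_\mu$ be the $U_H^-$-invariant section of $\cl_H(\mu)$ with $f_\mu(1)=1$, and put $f_\beta=f_{\omega_\beta}$. Let $n_0\in H$ represent the longest element of the Weyl group of $H$. Up to a nonzero scalar,
\begin{equation}\label{standard}
(f_{\rho_H}\cdot n_0f_{\rho_H})^{p-1}
\end{equation}
is a Frobenius splitting of $H/B_H$ \cite[Theorem 2.3.1]{BK}. We normalize $u_{\pm\beta}$ and a representative $n_\beta$ of the reflection in $\beta$ as in $SL_2$, so that
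\begin{align}
u_\beta(t)n_\beta&=u_{-\beta}(1/t)\,\beta^\vee(t)\,u_\beta(-1/t),\label{sl2a}\\
u_\beta(t)u_{-\beta}(\tau)&=u_{-\beta}\Big(\frac{\tau}{1+t\tau}\Big)\,\beta^\vee(1+t\tau)\,u_\beta\Big(\frac t{1+t\tau}\Big).\label{sl2b}
\end{align}

When $B$ is regular we fix a cocharacter $\lambda$ of $T_H$ that is positive on the positive roots of $G$, and write $|\gamma|=\langle\gamma,\lambda\rangle$. Comparing $\lambda$-weights shows that $U_H^-\subset U^-$ and that the group scheme $H\cap B$ is smooth.

\subsection{}\label{BSsec}
Put $X=P_J/B$ and $Y=HP_J/B$. A reduced expression $w=s_{i_1}\cdots s_{i_m}$ in $W_J$ gives a smooth projective variety
$$Z(w)=H\times_{B_H}(P_{i_1}\times_B\cdots\times_BP_{i_m}/B)$$
and a surjection $\psi_w:Z(w)\to Y(w)$. The Bott--Samelson divisors induce a simple normal crossing divisor $D_1+\dots+D_m$ on $Z(w)$. The intersection of all $D_k$ is $Z(e)=H/B_H$, and the complement of their union is $H\times_{B_H}BwB/B$.

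Let $i=i_m$, $v=ws_i$, and let $\varpi_i:G/B\to G/P_i$ be the projection. Then $Y(w)=\varpi_i^{-1}(\varpi_iY(v))$. Moreover $\psi_w$ is the base change of $\varpi_i\psi_v:Z(v)\to\varpi_iY(v)$ along the $\mathbb P^1$-bundle $Y(w)\to\varpi_iY(v)$.

\section{Frobenius splitting}

\subsection{}\label{basic}
We follow \cite[Chapter 1]{BK}. A \emph{splitting} of a variety $V$ is an additive map $\varphi:\co_V\to\co_V$ with $\varphi(f^pg)=f\varphi(g)$ and $\varphi(1)=1$. It is \emph{compatible} with a closed subscheme if it preserves its ideal. Compatible subschemes are reduced, and their scheme-theoretic intersections are compatible. Compatibility with an irreducible subvariety can be tested on any open set that meets it. If $\psi:V\to V'$ is proper and $\psi_*\co_V=\co_{V'}$, then $\varphi$ induces a splitting of $V'$, compatible with the images of compatible subvarieties. For a line bundle $\cm$, an \emph{$\cm$-splitting} is an $\co_V$-linear map $F_*\cm\to\co_V$ that sends some global section to $1$.

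If $V$ is smooth, then maps $F_*\co_V\to\co_V$ correspond to sections $\sigma$ of $\omega_V^{1-p}$. The local formula for this correspondence \cite[\S1.3]{BK} gives the following. Let $V'$ be a smooth subvariety of codimension $c$ with local equations $z_1,\dots,z_c$. If $\sigma$ vanishes to order at least $c(p-1)$ along $V'$, then it is compatible with $V'$. The map induced on $V'$ is then given by the coefficient of $(z_1\cdots z_c)^{p-1}$ in $\sigma$. If this induced map is a splitting and $V$ is connected and projective, then $\sigma$ is a splitting, because $\sigma(1)$ is constant.

\subsection{}\label{freg}
A normal variety $V$ is \emph{globally $F$-regular} if for every effective divisor $D$ the map $\co_V\to F^r_*\co_V(D)$ splits for some $r>0$ \cite{S,SS}. For affine $V$ this is strong $F$-regularity, and smooth affine varieties have this property. It descends along proper maps $\psi$ of quasi-projective varieties with $\psi_*\co=\co$ (cf.\ \cite[Lemma 1.2]{LRT}). We use the criterion \cite[Theorem 3.9]{SS}: if $\co_V\to F_*\co_V(D)$ splits for one effective $D$ such that $V\setminus D$ is globally $F$-regular, then $V$ is globally $F$-regular.

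\subsection{}\label{radicial}
Let $A\subset A'$ be a finite extension of finitely generated $\kk$-domains which induces an injection on closed points. It is then a universal homeomorphism, so $(A')^q\subset A$ for some power $q$ of $p$.

\subsection{}
The next lemma is a variant of the known fact that splittings pass to general fibres (cf.\ \cite{GLP}).

\begin{lem}\label{fibre}
Let $\varpi:V\to S$ be a proper morphism of irreducible varieties with $\varpi_*\co_V=\co_S$. Let $\varphi$ be a splitting of $V$ compatible with an irreducible subvariety $V'$ that dominates $S$. Then the general fibres of $V'\to S$ are reduced. In particular $V'\to S$ is separable.
\end{lem}

\begin{proof}
Let $z_1,\dots,z_c$ be local coordinates at a general point $x\in S$. Near $x$ the induced splitting of $S$ is $a\,(dz_1\wedge\dots\wedge dz_c)^{1-p}$ with $a$ a unit. Hence
$$g\mapsto\varphi\big(a^{-1}(z_1\cdots z_c)^{p-1}g\big)$$
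is a splitting of $V$ over a neighbourhood of $x$. It preserves the ideal of $V'$ and each ideal $z_k\co_V$. So it is compatible with the scheme $V'\cap\varpi^{-1}(x)$, which is therefore reduced.
\end{proof}

\section{The weight $\delta_J$}

\subsection{}\label{defM}
Let $E=H\times_{B_H}X$. It maps onto $Y$ and contains $H/B_H$ as a section. The restriction of $\xi_j$ to this section is a $T_H$-eigenvector with value $1$ at the identity, so it equals $\prod_\beta f_\beta^{\langle\omega_j,\beta^\vee\rangle}$. Let $m_j(\beta)$ be the order of vanishing of $\xi_j$ along the prime divisor $\{f_\beta=0\}$ of $E$. The definition in the introduction then reads
$$d_j(\beta)=\langle\omega_j,\beta^\vee\rangle-m_j(\beta),\qquad 0\le d_j(\beta)\le\langle\omega_j,\beta^\vee\rangle .$$
Let $Q=H\cap P_J$, and let $I_Q$ be the set of $\beta\in I_H$ with $n_\beta\in Q$. If $\beta\in I_Q$, then the fibre of $E$ over $n_\beta B_H$ lies in $\{f_\beta=0\}$ and maps onto $X$, so $m_j(\beta)=0$. In particular $\delta_I$ is the restriction of $\rho$.

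Suppose that $Q$ is smooth. Then $Q$ is a parabolic subgroup of $H$, $Y=H\times_QX$, and $E\to Y$ is a bundle with fibre $Q/B_H$. The $f_\beta$ with $\beta\notin I_Q$ come from $H/Q$. Therefore
$$\eta_j=\xi_j\Big/\prod_\beta f_\beta^{m_j(\beta)}$$
is a regular section of a line bundle $\cm_j$ on $Y$. Put $\cm=\bigotimes_{j\in J}\cm_j$ and $\eta=\prod_{j\in J}\eta_j$. On the fibres of $Y\to H/Q$ the bundle $\cm$ is $\cl(\rho_J)$, so $\cm$ is relatively ample. On $H/B_H$ it becomes $\cl_H(\delta_J)$, and $\eta_j$ becomes $\prod_\beta f_\beta^{d_j(\beta)}$.

\subsection{}
Let $\bar u_\beta(t)\in N$ be the image of $u_\beta(t)$ under the projection $P_J\to L_J$. For $g\in L_J$ we have $\xi_j(u_\beta(t)g)=\xi_j(\bar u_\beta(t)g)$.

\begin{lem}\label{degree}
Let $B$ be regular, $\beta\in I_H$, and $K=\{j\in J:d_j(\beta)>0\}$.
\begin{enumerate}
\item $d_j(\beta)$ is the degree in $t$ of $\xi_j(\bar u_\beta(t)g)$ for general $g\in L_J$.
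\item $\bar u_\beta(t)\in L_K$, and $\bar u_\beta$ is nontrivial if $K\ne\emptyset$.
\item If the $\alpha_j$, $j\in K$, are pairwise orthogonal, then
$\bar u_\beta(t)=\prod_{j\in K}u_{\alpha_j}(c_jt^{d_j(\beta)})$
with $c_j\ne0$, and $\alpha_j|_{T_H}=d_j(\beta)\beta$ for $j\in K$.
\end{enumerate}
\end{lem}

\begin{proof}
The section $\xi_j$ is $U_H^-$-invariant. The $U_H^-$-orbit of $n_\beta B_H$ is dense in the divisor $\{f_\beta=0\}$ of $H/B_H$, and the curve $u_\beta(t)n_\beta B_H$ is transversal to it at $t=0$. By \eqref{sl2a},
$$\xi_j(u_\beta(t)n_\beta g)=t^{\langle\omega_j,\beta^\vee\rangle}\,\xi_j(\bar u_\beta(-1/t)g).$$
This gives (1). If $d_j(\beta)=0$, then $\bar u_\beta(t)$ fixes the lowest weight vector $\xi_j|_{L_J}$. The stabilizer of this vector in $N$ is $N\cap L_{J\setminus\{j\}}$, which gives (2).

In (3), $T_H$-equivariance shows that the coordinates of $\bar u_\beta(t)$ in $\prod_{j\in K}U_{\alpha_j}$ are monomials $c_jt^{r_j}$, with $\alpha_j|_{T_H}=r_j\beta$ if $c_j\ne0$. Now $\xi_j$ is invariant under $U_{\alpha_k}$ for $k\ne j$, and $\xi_j(u_{\alpha_j}(z)g)$ has degree one in $z$ for general $g\in L_J$. So $c_j\ne0$ and $r_j=d_j(\beta)$ by (1).
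\end{proof}

\begin{lem}\label{forest}
Let $B$ be regular, and suppose that $d(\beta)\le2$ and $d_j(\beta)\le1$ for all $j,\beta$. Then there is a partition $J=J_+\sqcup J_-$ such that $\sum_{j\in J_\pm}d_j(\beta)\le1$ for all $\beta$ and both signs.
\end{lem}

\begin{proof}
Form a graph on $J$ in which each $\beta$ with $d(\beta)=2$ is an edge joining the two vertices $i,j$ with $d_i(\beta)=d_j(\beta)=1$. It suffices to exclude cycles of length $r\ge3$, since the graph is then bipartite.

By Lemma \ref{degree}(2), some root of $L_{\{i,j\}}$ restricts to a positive multiple of the edge $\beta$. So $\beta$ is a rational combination of $\alpha_i|_{T_H}$ and $\alpha_j|_{T_H}$. The $r$ edges of a cycle are linearly independent, hence so are the restrictions of its $r$ vertices. A Dynkin diagram has no cycles, so some edge of the cycle joins two orthogonal roots. These have the same restriction by Lemma \ref{degree}(3), a contradiction.
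\end{proof}

\section{Frobenius splitting of $HP_J/B$}

In this section $J$ is admissible and $\nu=2\rho_H-\delta_J$.

\begin{lem}\label{sections}
There are $a\in\HH^0(Y,\cm^{p-1})$ and $f\in\HH^0(H/B_H,\cl_H((p-1)\nu))$ such that $a|_{H/B_H}\cdot f$ is a splitting of $H/B_H$.
\end{lem}

\begin{proof}
For odd $p$ take
$$a=(\eta\cdot n_0\eta)^{(p-1)/2},\qquad f=(f_\nu\cdot n_0f_\nu)^{(p-1)/2}.$$
For $p=2$ use Lemma \ref{forest}. Put $\eta_\pm=\prod_{j\in J_\pm}\eta_j$. Its restriction to $H/B_H$ is $f_{\delta_\pm}$, where $\rho_H-\delta_\pm$ is dominant and $\delta_++\delta_-=\delta_J$. Take
$$a=\eta_+\cdot n_0\eta_-,\qquad f=f_{\rho_H-\delta_+}\cdot n_0f_{\rho_H-\delta_-}.$$
In both cases the product is \eqref{standard}, and it remains to rescale $f$.
\end{proof}

On $Z(w)$ we have
$$\omega_{Z(w)}^{-1}\simeq\co(D_1+\dots+D_m)\otimes\psi_w^*\cm\otimes\cl_H(\nu).$$
Indeed, the two sides agree on the fibres of $Z(w)\to H/B_H$ by the formula for the canonical bundle of a Bott--Samelson variety \cite[Proposition 2.2.2]{BK}, and on the section $Z(e)$ by adjunction. Let $\theta$ be an equation of $\sum D_k$. By \S\ref{basic} and Lemma \ref{sections}, the section
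\begin{equation}\label{sigma}
\sigma_w=\theta^{p-1}\cdot\psi_w^*a\cdot f,
\end{equation}
suitably scaled, splits $Z(w)$. Both $\sigma_w$ and the map $F_*\psi_w^*\cm^{p-1}\to\co_{Z(w)}$ given by $\theta^{p-1}f$ are compatible with all intersections of the $D_k$.

\begin{prop}\label{split}
$Y$ has an $\cm^{p-1}$-splitting compatible with all $Y(w)$, $w\in W_J$. Moreover $(\psi_w)_*\co_{Z(w)}=\co_{Y(w)}$ for all $w\in W_J$.
\end{prop}

\begin{proof}
First let $w$ be the longest element of $W_J$. Then $\psi_w$ is the composite of a birational map onto the smooth variety $E$ and the $Q/B_H$-bundle $E\to Y$. So $(\psi_w)_*\co=\co_Y$. Every $Y(v)$, $v\in W_J$, is the image of an intersection of divisors $D_k$. Pushing \eqref{sigma} forward proves the first claim. Let $\varphi$ be the resulting splitting of $Y$.

We prove the second claim by induction on the length of $w$. The map $\psi_e$ is finite and bijective, and the splitting induced on $Z(e)$ extends the splitting $\varphi$ of $Y(e)$. A local function $g$ on $Z(e)$ satisfies $g^{p^r}\in\co_{Y(e)}$ for some $r$, by \S\ref{radicial}. Hence $g=\varphi^r(g^{p^r})\in\co_{Y(e)}$.

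Now let $w=vs_i$ as in \S\ref{BSsec}. By induction and flat base change, it suffices to show that $\co_{\varpi_iY(v)}\to(\varpi_i)_*\co_{Y(v)}$ is surjective. This holds if $R^1(\varpi_i)_*\ci=0$, where $\ci$ is the ideal of $Y(v)$ in $Y$. Iterating the $\cm^{p-1}$-splitting makes $\ci$ a direct summand of $F^r_*(\ci\otimes\cm^{p^r-1})$ for every $r$. The bundle $\cm$ has degree one on the fibres of $\varpi_i$, so Serre vanishing applies. (Compare \cite[Lemma 3.6]{HT}.)
\end{proof}

\begin{proof}[Proof of Theorem \ref{suff}]
Part (1) follows from Proposition \ref{split}, since $\cm=\cl(\rho)$ when $J=I$.

Put $C=BwB/B$, and let $Q'$ be a parabolic subgroup with $B_H\subset Q'\subset Q$. We claim that
\begin{equation}\label{affine}
H\times_{B_H}C\longrightarrow H\times_{Q'}X
\end{equation}
is an affine morphism. Locally on $H/Q'$ it is the product of an identity map with the composite
$$Q'\times_{B_H}C\to P_J\times_BC\to X.$$
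The first arrow is a base change of the finite map $Q'/B_H\to P_J/B$. The second is a locally trivial fibration with fibre $Bw^{-1}B/B$. This proves the claim.

The nonvanishing locus of $\sigma_w$ is the subset $\{af\ne0\}$ of $H\times_{B_H}C$. The pull-back of $\cm$ to $H\times_{Q'}X$ is ample relative to $H/Q'$, so its subset $\{a\ne0\}$ is affine over $H/Q'$. By \eqref{affine}, the nonvanishing locus of $\sigma_w$ is affine over $H/Q'$ too.

For (2), take $Q'=Q$ and an affine open set $V\subset H/Q$. Over $V$, the variety $Z(w)$ is split along the divisor of $\sigma_w$, and the complement of this divisor is smooth and affine. By \S\ref{freg} and Proposition \ref{split}, the parts of $Z(w)$ and $Y(w)$ over $V$ are globally $F$-regular. Hence $Y(w)$ is strongly $F$-regular.

For (3), let $Q'$ be the parabolic subgroup whose simple roots are the $\beta$ with $d(\beta)=2$. By hypothesis $Q'\subset Q$. The section $f$ comes from an ample line bundle on $H/Q'$, so $\{f\ne0\}\subset H/Q'$ is affine. Thus the whole nonvanishing locus of $\sigma_w$ is affine, and the same argument shows that $Z(w)$ and $Y(w)$ are globally $F$-regular. The hypothesis of (3) is clear if $J=I$ or if $\nu$ is regular. For subgroups of maximal rank it is checked in \S\ref{maxrank}.
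\end{proof}

\begin{rmk*}
Suppose that (A1) holds and $2\rho_H-\rho_J$ is dominant. For odd $p$ the proof also works with every $m_j(\beta)$ replaced by $0$, that is, with $\cm=\cl(\rho_J)$. The same is true for $p=2$ if $\HH^0(G/B,\cl(\rho_J))\to\HH^0(H/B_H,\cl_H(\rho_J))$ is surjective, because Lemma \ref{sections} then follows from the surjectivity of multiplication maps on $H/B_H$ \cite{RR}. So the argument recovers all cases of \cite[Corollary 7.2]{HT}.
\end{rmk*}

\section{Necessity of the criterion}

In this section $B$ is regular.

\subsection{}
We begin with separability.

\begin{lem}\label{separable}
Suppose that $Y$ has a splitting compatible with all $Y(w)$, $w\in W_J$. Then $Q$ is smooth and every $\psi_w$, $w\in W_J$, is separable.
\end{lem}

\begin{proof}
We have $Y(e)=H/B_H$, because $H\cap B$ is smooth. Apply Lemma \ref{fibre} to the $P_J/B$-bundle $Y\to H/Q\subset G/P_J$ and the subvariety $Y(e)$. It shows that the scheme $Q/B_H$ is reduced. Hence $Q$ is smooth.

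Let $w=vs_i$ as in \S\ref{BSsec}. Lemma \ref{fibre}, applied to $Y(w)\to\varpi_iY(v)$ and the subvariety $Y(v)$, shows that $Y(v)\to\varpi_iY(v)$ is separable. By induction $\varpi_i\psi_v$ is separable, and so is its base change $\psi_w$.
\end{proof}

\subsection{}
Fix $\beta\in I_H$. Call $w\in W_J$ \emph{short} if it has a reduced expression $s_{i_1}\cdots s_{i_m}$ with
$$|\alpha_{i_1}|+\dots+|\alpha_{i_m}|\le|\beta|.$$
The identity is short. Put $N^-(w)=\{g\in N^-:gB\in X(w)\}$; it is identified with a dense open subset of $X(w)$. Conjugation by $\lambda$ grades the polynomial rings $\kk[N^-]$ and $\kk[U_H^-]$, with the coordinate of a root $-\gamma$ in degree $|\gamma|>0$.

\begin{lem}\label{detect}
If $h\in\kk[N^-]$ is homogeneous of degree $|\beta|$ and vanishes on $N^-(w)$ for all short $w$, then $h=0$.
\end{lem}

\begin{proof}
Suppose $h\ne0$. For a reduced word $(j_1,\dots,j_l)$ of the longest element of $W_J$, the map
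$$(t_1,\dots,t_l)\mapsto u_{-\alpha_{j_1}}(t_1)\cdots u_{-\alpha_{j_l}}(t_l)$$
has dense image in $N^-$. So $h$ pulls back to a nonzero polynomial, homogeneous of degree $|\beta|$ when $\deg t_k=|\alpha_{j_k}|$. Choose one of its monomials, and set all variables outside this monomial equal to zero. The polynomial stays nonzero. The remaining letters form a subword of total degree at most $|\beta|$, and the corresponding products lie in $N^-(w)$, where $w$ is the Demazure product of the subword. A further subword is a reduced expression of $w$, so $w$ is short. This is a contradiction.
\end{proof}

The next lemma is the only place where the type of $L_J$ matters.

\begin{lem}\label{linear}
Let $L_J$ be simply laced and $w$ short. If $g\in L_J$ and $gB\in X(w)$, then $\xi(u_\beta(t)g)$ has degree at most one in $t$.
\end{lem}

\begin{proof}
The case $w=e$ is clear. Otherwise fix an expression as in the definition. The positive roots that $w^{-1}$ makes negative are $\gamma_k=s_{i_1}\cdots s_{i_{k-1}}\alpha_{i_k}$ for $1\le k\le m$. In a simply laced system, applying $s_i$ to a positive root adds at most one copy of $\alpha_i$. Hence
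$$|\gamma_k|\le|\alpha_{i_1}|+\dots+|\alpha_{i_k}|.$$
So $|\gamma_k|<|\beta|$ for $k<m$, and $|\gamma_m|\le|\beta|$.

Let $N'\subset N$ be the normal subgroup generated by the $U_\gamma$ with $|\gamma|\ge|\beta|$. By $\lambda$-equivariance, each nonzero coordinate of $\bar u_\beta(t)$ is a monomial whose degree $|\gamma|/|\beta|$ is a positive integer. Thus $\bar u_\beta(t)\in N'$, and the coordinates with $|\gamma|=|\beta|$ are linear in $t$. These coordinates are homomorphisms $N'\to\mathbb G_a$, invariant under conjugation by $N$.

By density we may assume $g=n\dot w$ with $n\in N$. Write
$$n^{-1}\bar u_\beta(t)n=u_{\gamma_m}(ct)\,n'(t),$$
where $n'(t)$ lies in the product of the root subgroups of $N'$ other than $U_{\gamma_m}$, and $c=0$ if $|\gamma_m|<|\beta|$. None of these other roots is a $\gamma_k$, so $\dot w^{-1}n'(t)\dot w\in U$. Since $w^{-1}\gamma_m=-\alpha_{i_m}$, we get
$$\xi(u_\beta(t)g)=\xi\big(n\dot w\,u_{-\alpha_{i_m}}(c't)\big)$$
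for a constant $c'$. This has degree at most $\langle\rho_J,\alpha_{i_m}^\vee\rangle=1$.
\end{proof}

\subsection{}
\begin{proof}[Proof of Theorem \ref{main}]
Sufficiency is Theorem \ref{suff}. Let $\varphi$ be a splitting of $Y$ compatible with all $Y(w)$, $w\in W_J$. Lemma \ref{separable} gives (A1), so $\cm$ and $\eta$ are defined on $Y$. If $J$ is not admissible, then for some $\beta\in I_H$ the number $d=d(\beta)$ satisfies
\begin{enumerate}
\item[(i)] $d\ge3$, or
\item[(ii)] $d=d_j(\beta)=2$ for some $j\in J$.
\end{enumerate}
In case (ii), Lemma \ref{degree}(3) gives $\bar u_\beta(t)=u_{\alpha_j}(ct^2)$ and $|\alpha_j|=2|\beta|$. We then replace $J$ by $\{j\}$ and $Y$ by $Y(s_j)$. The hypothesis on $\varphi$ and the equality $d=2$ persist, and now only $e$ is short.

\emph{Step 1: a polynomial with a multiple root.} Let $Y^\circ=\{\eta\ne0\}$, a $T_H$-stable open subset of $Y$. Consider
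$$\Theta(t)=\frac{u_\beta(-t)\cdot\eta}{\eta}\in\co(Y^\circ)[t].$$
The map $U_H^-\times N^-\to Y^\circ$, $(u,g)\mapsto ugB$, is dominant, and we compute $\Theta$ on its source. Write $u=u'u_{-\beta}(\tau)$, where $u'$ lies in the product of the other negative root subgroups of $H$. This defines a function $\tau$ on $U_H^-$, homogeneous of degree $|\beta|$. The product containing $u'$ is a group normalized by $U_\beta$. Also $\eta$ is given by the function $(h,g)\mapsto\xi(hg)/f_{\rho_J-\delta_J}(h)$. So \eqref{sl2b} yields
\begin{equation}\label{Theta}
\Theta(t)=(1+t\tau)^d\;\xi\Big(u_\beta\Big(\frac t{1+t\tau}\Big)g\Big).
\end{equation}
By Lemma \ref{degree}(1), $\Theta(t)=1+b_1t+\dots+b_dt^d$ with $b_k\in\co(Y^\circ)$.

We claim that there are $b\in\co(Y^\circ)$ and $q=p^r$ such that
\begin{equation}\label{power}
b=\tau^q\quad\text{on }U_H^-\times N^-(w),\text{ for every short }w.
\end{equation}
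In case (ii), $\Theta(t)=(1+t\tau)^2$ on $U_H^-\times\{1\}$. If $p=2$ take $b=b_2$ and $q=2$; otherwise take $b=b_1/2$ and $q=1$.

In case (i), Lemma \ref{linear} and \eqref{Theta} show that on each of these sets
$$\Theta(t)=(1+t\tau)^{d-1}(1+t\tau')$$
for some function $\tau'$. Consider the map $\mathbb A^2\to\mathbb A^d$ that sends $(x,y)$ to the coefficients of $(1+tx)^{d-1}(1+ty)$. It is finite, and it is injective because $d\ge3$. By \S\ref{radicial}, some $x^q$ is a polynomial in these coefficients. The same polynomial in $b_1,\dots,b_d$ satisfies \eqref{power}.

\emph{Step 2: extending the root.} Let $w$ be short. The variety $U_H^-\times N^-(w)$ is birational to $Z(w)$, so by Lemma \ref{separable} its function field is separable over $\kk(Y(w))$. By \eqref{power} we have $\tau^q\in\kk(Y(w))$, and therefore $\tau\in\kk(Y(w))$. Put
$$h=\varphi^r(b)\in\co(Y^\circ).$$
The splitting $\varphi$ induces one of $Y(w)$, and hence one of its function field. So the restriction of $h$ to $Y(w)\cap Y^\circ$ is $\varphi^r(\tau^q)=\tau$. Thus $h=\tau$ on $U_H^-\times N^-(w)$ for all short $w$. These sets and $Y^\circ$ are stable under $\lambda$, so we may replace $h$ by its homogeneous component of degree $|\beta|$.

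\emph{Step 3: the pole.} On $U_{-\beta}\times N^-$ the function $h-\tau$ is homogeneous of degree $|\beta|$. All coordinates have positive degree, so
$$h-\tau=c\tau+h_1,$$
with $c\in\kk$ and $h_1\in\kk[N^-]$ homogeneous of degree $|\beta|$. This function vanishes on $U_{-\beta}\times N^-(w)$ for all short $w$. Taking $w=e$ gives $c=0$, and then Lemma \ref{detect} gives $h_1=0$. Hence $h=\tau$ on $U_{-\beta}\times N^-$.

Let $P_\beta\subset H$ be the minimal parabolic subgroup of $\beta$. The set $U_{-\beta}\times N^-$ is dense in $P_\beta\times_{B_H}X$. On this variety $\tau$ is the coordinate of $P_\beta/B_H=\mathbb P^1$, and it has a pole along the fibre over $n_\beta B_H$. On the other hand, the pull-back of $\eta$ to $E$ is $U_H^-$-invariant and does not vanish identically on $\{f_\beta=0\}$. So it does not vanish identically on that fibre. Hence $h$ is regular at a general point of the fibre, a contradiction.
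\end{proof}

\begin{proof}[Proof of Corollary \ref{full}]
Clearly (3) implies (2), and (2) implies (1) by Theorem \ref{main}. Assume (1). For $J=I$, condition (A1) is trivial and (A2) is (1). If $d_j(\beta)=2$, then $u_\beta(t)=u_{\alpha_j}(ct^2)$ by Lemma \ref{degree}(3). This is impossible, because $u_\beta$ is a closed immersion. So (A3) holds, and Theorem \ref{suff} gives (3).
\end{proof}

\section{Examples}\label{examples}

\subsection{}\label{maxrank}
Let $H\supset T$. Then $B$ is regular, and $H\cap P_J$ is smooth, as one sees from the root spaces. By Lemma \ref{degree}(1) and \S\ref{defM}, we have $d_j(\beta)=\langle\omega_j,\beta^\vee\rangle$ if $\beta$ is a root of $L_J$, and $d_j(\beta)=0$ otherwise. So the hypothesis of Theorem \ref{suff}(3) holds. Also (A3) follows from (A2), since $2\alpha_j^\vee$ is not a coroot.

For simply laced $G$ and every $p$ we obtain the following. \emph{The variety $HP_J/B$ is split compatibly with all $Y(w)$, $w\in W_J$, if and only if each simple root of $H$ that is a root of $L_J$ has height at most two in $G$. In that case these $Y(w)$ are globally $F$-regular.}

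For instance, a Levi subgroup $H\supset T$ of $SL_n$ is given by a colouring of $\{1,\dots,n\}$, and $J$ cuts this set into intervals. The condition is that within each interval, consecutive occurrences of a colour are at distance at most two. Pairs in different intervals impose no condition, although $\langle\rho_J,\beta^\vee\rangle$ can be arbitrarily large for them.

\subsection{}
Let $p\ne2$ and $H=G^\vartheta$ for an involution $\vartheta$. The closed orbits correspond to $\vartheta$-stable Borel subgroups, and the sum of the positive coroots is then a cocharacter of $T_H$. So $B$ is regular. Condition (A1) holds because $H\cap P_J$ is the fixed point scheme of $\vartheta$ in the smooth group $P_J\cap\vartheta(P_J)$.

Take $(G,H)=(SL_n,SO_n)$ with $n\ge3$, and let $\beta_1,\dots,\beta_m$ be the simple roots of $H$ in the usual order. For $i<m$ we have $d(\beta_i)=\#(J\cap\{i,n-i\})$, and $\beta_i\in I_Q$ when this number is $2$.

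If $n=2m+1$, then $d(\beta_m)$ is $4$, $1$ or $0$ according as $J$ contains both, one or neither of $m,m+1$. So a compatible splitting exists exactly when $\{m,m+1\}\not\subset J$, and then all $Y(w)$, $w\in W_J$, are globally $F$-regular.

If $n=2m$, then $d(\beta_m)$ is twice the number of roots of $L_J$ among $\alpha_{m-1}+\alpha_m$ and $\alpha_m+\alpha_{m+1}$. So a compatible splitting exists exactly when $\{m-1,m,m+1\}\not\subset J$. For $J=I\setminus\{m\}$, the case treated in \cite[\S8.3]{HT}, we also get global $F$-regularity. For $J=I\setminus\{m+1\}$ we have $\langle\rho_J,\beta_m^\vee\rangle=3$, so the criterion of \cite{HT} does not apply.

\subsection{}\label{typeC}
We show that Theorem \ref{main} fails in type $C_3$, for every $p$. Let $V=V_+\oplus V_-$ be the orthogonal sum of symplectic spaces with symplectic bases $e_{\pm1}$ and $e_{\pm2},e_{\pm3}$. Put $G=Sp(V)$ and $H=Sp(V_+)\times Sp(V_-)$, and let $B$ stabilize the isotropic flag spanned by $e_1,e_2,e_3$. Then $B$ is regular, and $\langle\rho,\beta^\vee\rangle=3$ for the simple root $\beta$ of $Sp(V_+)$.

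Write flags as $(F_k)$ with $F_{6-k}=F_k^\perp$. The Schubert varieties stable under $Sp(V_-)$ are the loci $\{e_1\in F_k\}$. Hence the $Y(w)$ are $G/B$ and
$$Y_k=\{F_k\cap V_+\ne0\},\qquad 1\le k\le4,$$
with $Y_1=H/B_H$. A flag with $F_1\not\subset V_-$ is spanned successively by
$$x+v,\qquad v_2-(v,v_2)x',\qquad v_3-(v,v_3)x',$$
where $x,x'\in V_+$ satisfy $(x,x')=1$, the vectors $v_2,v_3$ span an isotropic plane in $V_-$, and $v\in V_-$. This describes an open neighbourhood of $Y_1$ as a vector bundle over $Y_1$. Locally extend $v_2,v_3$ to a symplectic basis and write
$$v=z_1v_2+z_2v_3+z_3v_{-3}+z_4v_{-2}.$$
Then $Y_k$ is given by $z_k=\dots=z_4=0$.

Let brackets denote Pl\"ucker coordinates in the basis $e_{\pm i}$, and consider the section
$$\theta=[2]\cdot[-2,-3]\cdot[1,-1,-2]\cdot[1,-1]\cdot[1]\cdot[-1,2,3]$$
of $\cl(2\rho)=\omega_{G/B}^{-1}$. For $k\le4$, its $k$-th factor is a linear form in $z_k,\dots,z_4$. Up to sign, the coefficient of $z_k$ in it is
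$$[2](v_2),\qquad[-2,-3](v_2\wedge v_3),\qquad[-2](v_2),\qquad1$$
for $k=1,2,3,4$ respectively. On $Y_1$ the last two factors have product
$$[1](x)\cdot[-1](x)\cdot[2,3](v_2\wedge v_3).$$
Thus $\theta$ vanishes along each $Y_k$ to order at least its codimension. Moreover the coefficient of $(z_1z_2z_3z_4)^{p-1}$ in $\theta^{p-1}$ is the section \eqref{standard}, up to a nonzero scalar. By \S\ref{basic}, a multiple of $\theta^{p-1}$ splits $G/B$ compatibly with every $Y(w)$, although $2\rho_H-\rho$ is not dominant.

\end{document}
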